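\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adjacent}{\mathsf{adjacent}}
\newcommand{\degree}{\mathsf{degree}}
\newcommand{\neighbor}{\mathsf{neighborhood}}
\newcommand{\spath}{\mathsf{spath}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\rmax}{\mathsf{RMax}}

\title{Asymptotic Enumeration and Succinct Representation of Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number $\cI_n$ of unlabeled interval graphs with $n$ vertices satisfies
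\[
\cI_n\sim \frac{6\sqrt3\,e^{\pi^2/12}}{\pi^{5/2}}\; n!\,\sqrt n\,\Bigl(\frac{6}{\pi^2}\Bigr)^n .
\]
The best previous upper and lower bounds, due to Bukh and Jeffs, differ by a factor of order $n^2$. In fact we obtain asymptotic expansions to all orders, for both unlabeled and labeled interval graphs. We then give a data structure of $\log_2\cI_n+o(n)$ bits that answers degree, adjacency, neighborhood and shortest path queries in $O(\log n)$ time per reported item. A variant answers all four queries in optimal time and uses fewer than $n\log_2 n-0.71n$ bits for large $n$.
\end{abstract}

\section{Introduction}
An \emph{interval graph} is the intersection graph of a finite family of closed real intervals, and such a family is a \emph{realization} of the graph. A realization also defines an \emph{interval order}, in which $u$ precedes $v$ when the interval of $u$ lies entirely to the left of that of $v$. The books~\cite{Fishburn,Golumbic} cover the theory and applications of both notions. Let $\cI_n$ and $\cL_n$ be the numbers of unlabeled and labeled interval graphs with $n$ vertices. Any encoding of unlabeled interval graphs needs $\log\cI_n$ bits.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.} We determine this quantity up to a vanishing error, and design a data structure that comes within $o(n)$ bits of it. Data structures are analyzed in the word RAM with words of $\Theta(\log n)$ bits.

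\subsection{Related Work}
\textbf{Counting interval graphs.} Hanlon~\cite{Hanlon} used a structural decomposition to obtain equations from which $\cI_n$ and $\cL_n$ can be computed, and left their growth open. Yang and Pippenger~\cite{YP} showed that $\cI_n$ grows factorially. Gavoille and Paul~\cite{GP}, and independently Acan, Chakraborty, Jo and Satti~\cite{ACJS}, found the leading term of $\log\cI_n$. The best bounds so far are those of Bukh and Jeffs~\cite{BJ}, whose concluding remarks give
\[
\tfrac12\cF_{n-2}\le\cI_n\le\cF_n .
\]
Here the \emph{Fishburn number} $\cF_n$ counts unlabeled interval orders. Their bounds for $\cL_n$ also leave a gap of order $n^2$.

\medskip\noindent
\textbf{Counting interval orders.} The asymptotics of $\cF_n$ follow from work of Zagier~\cite{Zagier} and of Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BCDK}. Brightwell and Keller~\cite{BK} treated labeled orders. Hwang and Jin~\cite{HJ} reproved Zagier's formula by a double saddle-point method applied to a series of Andrews and Jel\'inek~\cite{AJ}. They also found the limit law of the diagonal sum of a Fishburn matrix, which in our language is the number of simplicial vertices. Section~\ref{sec:saddle} follows their approach.

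\medskip\noindent
\textbf{Succinct data structures.} Acan et al.~\cite{ACJS} support four queries in optimal time: $\degree(v)$, $\adjacent(u,v)$, the list $\neighbor(v)$ of neighbors of $v$, and a shortest path $\spath(u,v)$ between two vertices of one component. Vertex names are chosen by the data structure, as they are here. Chakraborty, Engels, Jo and Liu~\cite{CEJL} use $\log n!+o(n)$ bits for either $\adjacent$ alone or $\degree$ alone. All these structures exceed $\log\cI_n$ by $\Theta(n)$ bits.

\subsection{Our Results and Paper Organization}
Section~\ref{sec:prelim} collects our tools. In Section~\ref{sec:count} we prove that $\cI_n\sim\cF_n/2$ and expand $\cI_n$ and $\cL_n$ to all orders. The main step is an exact equation: the generating function of interval graphs is that of interval orders, with a slightly different weight on simplicial vertices. Section~\ref{sec:ds} presents the data structures, and Section~\ref{sec:end} lists open problems. Tables~\ref{t1} and~\ref{t2} compare our results with earlier ones.

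\begin{table}[ht]
\centering
\caption{Estimates of $\log\cI_n$. Decimal constants are rounded.}\label{t1}
\begin{tabular}{|l|c|}
\hline
Estimate & Ref.\\ \hline
$\ge n\log n-2n\log\log n-O(n)$ & \cite{ACJS,GP}\\
$=n\log n-n\log(e\pi^2/6)+O(\log n)$ & \cite{BJ}\\
$=n\log n-n\log(e\pi^2/6)+\log n+1.761+O(1/n)$ & Thm.~\ref{main}\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Space up to $o(n)$ bits, with rounded constants, and time per reported item.}\label{t2}
\begin{tabular}{|l|c|c|c|}
\hline
Space & $\degree$, $\adjacent$ & $\neighbor$, $\spath$ & Ref.\\ \hline
$n\log n+(2+\eps)n$ & $O(1)$ & $O(1)$ & \cite{ACJS}\\
$n\log n-1.443n$ & $O(1)$, one of the two & -- & \cite{CEJL}\\
$n\log n-(0.718-\eps)n$ & $O(1)$ & $O(1)$ & Thm.~\ref{ds}\\
$n\log n-2.161n$ (optimal) & $O(\log n/\log\log n)$ & $O(\log n)$ & Thm.~\ref{ds}\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}
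Throughout, $\gamma$ is Euler's constant, and
\[
\rho=\pi^2/6,\qquad w_n=n!\,\sqrt n\,\rho^{-n}.
\]

\noindent\textbf{Interval orders and modules.} A vertex is \emph{simplicial} if its neighbors form a clique, and \emph{universal} if it is adjacent to all other vertices. Two vertices are \emph{twins} if they have the same closed neighborhood. A \emph{module} is a vertex set whose members have the same neighbors outside it. A graph with at least four vertices is \emph{prime} if each of its proper modules has at most one vertex. Graph terminology applied to an order refers to its incomparability graph. We write $Q[G_v]$ for the graph obtained by substituting a nonempty graph $G_v$ for each vertex $v$ of $Q$.

\begin{lemma}[\cite{Fishburn}]\label{canon}
The interval orders with a given interval graph $G$ are the transitive orientations of its complement $\overline G$. Every interval order has a unique \emph{canonical realization}, in which, for some $m$, both the set of left endpoints and the set of right endpoints equal $[m]=\{1,\dots,m\}$. The points of $[m]$ correspond to the maximal cliques.
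\end{lemma}
In the canonical realization, simplicial vertices are thus the point intervals $[i,i]$, and twins are vertices with equal intervals. In particular, a twin-free interval order has no nontrivial automorphism.

\begin{lemma}[\cite{Gallai}]\label{gallai}
Let $G$ have at least two vertices. Both $G$ and $\overline G$ are connected if and only if $G=Q[G_v]$ with $Q$ prime. The $G_v$ are then the maximal proper modules of $G$. The transitive orientations of $\overline G$ are obtained by independently choosing transitive orientations of $\overline Q$ and of all $\overline{G_v}$. Moreover, $\overline Q$ has either no transitive orientation or exactly two, each the reverse of the other.
\end{lemma}

\noindent\textbf{Divergent series.} For a formal power series $A$ in $x$, write $A_n=[x^n]A$ and $|A|=\sum|A_n|x^n$. Coefficientwise inequality is denoted by $\preceq$. Let $\cO_\beta$ be the space of series with $A_n=O(w_nn^\beta)$. A series is \emph{negligible} if it lies in every $\cO_\beta$, as all convergent series do. For a fixed integer $R\ge1$, split $A=A^{<R}+A^{\ge R}$ according to degree, and define
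\[
B\star A=B^{<R}A,\qquad A\equiv B\iff A-B\in\cO_{2-R}.
\]
The following rules go back to Bender~\cite{Bender}; see also~\cite{Borinsky}.

\begin{lemma}\label{calc}
Let $\phi$ be analytic at $0$.
\begin{enumerate}
\item[(a)] If $A\in\cO_\beta$ and $B\in\cO_{\beta'}$ are divisible by $x^v$ and $x^{v'}$ respectively, then $AB\in\cO_{\max(\beta-v',\beta'-v)}$.
\item[(b)] If $A\in\cO_\beta$ and $A_0=0$, then $\phi(A)\in\cO_\beta$.
\item[(c)] Let $A,B\in\cO_2$. Then $AB\equiv A\star B+B\star A$, and $X\star(Y\star A)\equiv(XY)\star A$ for all series $X,Y$. If $A_0=0$, then $\phi(A)\equiv\phi'(A)\star A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $w_iw_{n-i}\le w_n\sqrt n/\binom ni$. Hence the terms of $\sum_iA_iB_{n-i}$ with $i_0\le i\le n-i_0$ total $O(w_nn^{|\beta|+|\beta'|+2-i_0})$, which suffices for a large constant $i_0$. For the other terms use $w_{n-i}=O(w_nn^{-i})$.

(b) For a suitable constant $\eta$, the series $|\phi(A)|$ is dominated by a multiple of $B=1/(1-\eta|A|)$. Put $w'_n=w_nn^\beta$. By (a), $\sum_{0<i<n}w'_iw'_{n-i}=O(w'_n/n)$. So $B=1+\eta|A|B$ gives $B_n/w'_n\le O(1)+O(1/n)\max_{0<i<n}B_i/w'_i$, and $B_n/w'_n$ is bounded.

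(c) Up to a polynomial, $AB-A\star B-B\star A$ equals $A^{\ge R}B^{\ge R}$. Also $X\star(Y\star A)-(XY)\star A$ is a polynomial multiple of $x^RA$. Both lie in $\cO_{2-R}$ by (a). Induction gives $A^r\equiv(rA^{r-1})\star A$. If $A_0=0$, then $A^{R+1}\in\cO_{2-R}$ by (a). By (a) and (b) we may therefore replace $\phi$ by its Taylor polynomial of degree $R$, and the last claim follows.
\end{proof}

\noindent\textbf{Data structures.} In a string, $\rank_z(p)$ counts the letters $z$ among the first $p$ positions, and $\select_z(k)$ is the position of the $k$-th $z$. In a sequence of numbers, $\rmax(i,j)$ is the position of a largest entry in $[i,j]$.

\begin{lemma}\label{tools}
The following representations exist.
\begin{enumerate}
\item[(a)] \cite{RRR} A string of $N$ bits with $m$ ones, in $\log\binom Nm+O(N\log\log N/\log N)$ bits, with $\rank$ and $\select$ in $O(1)$ time.
\item[(b)] \cite{FH} An encoding of $O(N)$ bits that answers $\rmax$ on a sequence of length $N$ in $O(1)$ time, without access to the sequence.
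\item[(c)] \cite{MRRR} A permutation of $[N]$, in $\log N!+o(N)$ bits, with evaluation in $O(\log N/\log\log N)$ time.
\end{enumerate}
\end{lemma}

\section{Counting the number of interval graphs}\label{sec:count}

\begin{theorem}\label{main}
There are real polynomials $p_j$ and $\tilde p_j$, with $\deg p_j\le j/2$ and $\deg\tilde p_j\le j$, such that for every fixed $J\ge0$, as $n\to\infty$,
\begin{align}
\cI_n&=\frac{6\sqrt3\,e^{\pi^2/12}}{\pi^{5/2}}\;n!\,\sqrt n\,\Bigl(\frac6{\pi^2}\Bigr)^n\Bigl(1+\sum_{j=1}^J\frac{p_j(\ln n)}{n^j}+o(n^{-J})\Bigr),\label{unl}\\
\cL_n&=\frac{6\sqrt3}{\pi^{5/2}}\;(n!)^2\sqrt n\,\Bigl(\frac6{\pi^2}\Bigr)^n\Bigl(1+\sum_{j=1}^J\frac{\tilde p_j(\ln n)}{n^j}+o(n^{-J})\Bigr).\label{lab}
\end{align}
In terms of the Fishburn numbers,
\begin{equation}\label{three}
2\cI_n=\cF_n-\cF_{n-1}-2\Bigl(\ln\frac{6n}{\pi^2}+\gamma+1\Bigr)\cF_{n-2}+O\Bigl(\frac{\ln n}{n^3}\,\cF_n\Bigr).
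\end{equation}
\end{theorem}

We treat the two cases together. In the unlabeled case we use ordinary generating functions and set $q=1/(1-x)$. In the labeled case we use exponential ones and set $q=e^x$. Let $I$ and $F$ count interval graphs and interval orders, including the empty ones, and let $C$ count nonempty connected interval graphs. Thus $I_n$ is either $\cI_n$ or $\cL_n/n!$, and $I\preceq F$.

\subsection{Interval Orders with Weighted Simplicial Vertices}
For the moment regard $q-1$ and $a-1$ as indeterminates. Let $M(q,a)$ be the generating function of unlabeled twin-free interval orders, including the empty one, with weight $a-1$ for each simplicial vertex and $q-1$ for each other vertex. Every interval order arises from a unique twin-free one by replacing vertices with nonempty sets of twins. Hence $F=M(q,q)$ in both cases.

For $a=q$ the next formula is due to Andrews and Jel\'inek~\cite{AJ}, and refinements by the diagonal are studied in~\cite{HJ}. We give a direct proof of the form we need.

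\begin{lemma}\label{func}
We have $M(q,a)=a+(a-1)^2M(q,aq)$. Consequently,
\begin{equation}\label{sum}
M(q,a)=\sum_{k\ge0}aq^k\prod_{j=0}^{k-1}(aq^j-1)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $s=q-1$ and $y=a-1$. For a word $\omega$ in noncommuting letters $\ell,r$, let $\Lambda(\omega)=\sum_Es^{|E|}$. Here $E$ ranges over the sets of pairs (an occurrence of $\ell$, a later occurrence of $r$) that cover every position of $\omega$. As $|E|\ge|\omega|/2$, the map $\Lambda$ extends linearly to power series in $\ell,r$ and the scalar $y$. It vanishes on words that begin with $r$ or end with $\ell$. So with $X=1+\ell$ and $Y=1+r$ we have $\Lambda(YAX)=\Lambda(A)$ for every $A$.

Read a canonical realization from left to right. At each point write $r$ if a non-point interval ends there, and then $\ell$ if one starts there. Both letters are required when the point interval is absent. Thus $M(q,a)=\sum_m\Lambda(E_1^m)$, where $E_1=r\ell+yYX$. The terms $m=0,1$ sum to $a$. For $m\ge2$ the first factor may be replaced by $yX$ and the last by $yY$. Therefore
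\[
M(q,a)=a+y^2\Lambda\bigl(X(1-E_1)^{-1}Y\bigr).
\]

In $M(q,aq)$ a point interval has weight $s+y+sy$. View it as a nonempty subset of two copies: an ordinary interval of weight $s$ and an extra one of weight $y$. Record the endpoints of all ordinary intervals, now writing $\ell$ before $r$ at each point. With $E_2=\ell r+yXY$ this gives
\[
M(q,aq)=\Lambda\bigl((1-E_2)^{-1}\bigr)=\Lambda\bigl(Y(1-E_2)^{-1}X\bigr).
\]
Finally, let $W=X^{-1}+Y^{-1}-a$. Then $1-E_1=YWX$ and $1-E_2=XWY$, so $X(1-E_1)^{-1}Y=W^{-1}=Y(1-E_2)^{-1}X$. This proves the functional equation, and iterating it gives~\eqref{sum}.
\end{proof}

\subsection{From Orders to Graphs}
By Lemma~\ref{func}, the equation $M(q,a)=I$ determines the coefficients of a series $a=1+O(x)$ one after another. Write this series as $q+\Delta$, so that
\begin{equation}\label{defD}
I=M(q,q+\Delta),\qquad \Delta_0=0 .
\end{equation}
Then $I-F=\Delta\,(1+O(x))$. The unlabeled counts first differ at $n=3$, with four graphs and five orders. The labeled counts first differ at $n=2$, with two graphs and three orders. Hence
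\begin{equation}\label{lead}
\Delta=-x^3+O(x^4)\quad\text{(unlabeled)},\qquad \Delta=-x^2/2+O(x^3)\quad\text{(labeled)}.
\end{equation}

\begin{lemma}\label{exact}
There are negligible series $S'$ and $S''$, with $x^3\mid S''$, such that
\begin{equation}\label{eqD}
\Delta=q+(q-1)I-q/I-2qC+q\bigl(S'+S''(I-1)\bigr).
\end{equation}
In the labeled case $S'=S''=0$.
\end{lemma}
\begin{proof}
Call a nonempty connected interval graph without universal vertices a \emph{core}. Interval graphs have no induced $4$-cycle, so the complement of a core is connected. By Lemma~\ref{gallai}, a core is $Q[G_v]$ for a prime interval graph $Q$. If $v$ is not simplicial in $Q$, then $G_v$ is complete, again because there is no induced $4$-cycle.

Conversely, take a prime interval graph $Q$, and substitute cliques for its nonsimplicial vertices and arbitrary interval graphs for its simplicial vertices. The result is a core. Indeed, the simplicial vertices are distinct points in a canonical realization of $Q$, and each point can be widened to hold a realization of $G_v$. A vertex of $G_v$ is simplicial in the core exactly when it is simplicial in $G_v$ and $v$ is simplicial in $Q$. The core is twin-free exactly when all $G_v$ are.

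Let $P(s,y)$ count unlabeled prime interval orders, with $s$ marking nonsimplicial and $y$ marking simplicial vertices. These orders have no nontrivial automorphisms.

\smallskip\noindent\emph{Orders.} By Lemma~\ref{gallai} and the above, twin-free core orders contribute $P(q-1,M-1)$ to $M=M(q,a)$. An order is a sequence of connected orders, so the disconnected ones contribute $M-2+1/M$. A twin-free order with at least two vertices is obtained from one of these two kinds by optionally adding one universal vertex, which is nonsimplicial. Therefore
\begin{equation}\label{orders}
M=a+q\bigl(M-2+1/M+P(q-1,M-1)\bigr).
\end{equation}

\noindent\emph{Graphs.} Graphs with a universal vertex are counted by $(1-1/q)I$. The series $P(q-1,I-1)$ counts prime orders decorated with admissible graphs $G_v$. By Lemma~\ref{gallai}, two decorated orders give the same core if and only if they are equal or mutually reverse. If $S$ counts the decorated orders equal to their own reverse, then
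\begin{equation}\label{graphs}
C=(1-1/q)I+\tfrac12\bigl(P(q-1,I-1)+S\bigr).
\end{equation}
Set $a=q+\Delta$ in~\eqref{orders}, so that $M=I$, and eliminate $P$ using~\eqref{graphs}. This gives~\eqref{eqD} with last term $qS$.

It remains to describe $S$. In the labeled case $S=0$. In the unlabeled case, a self-reverse decorated order is invariant under the reflection $i\mapsto m+1-i$ of its canonical realization. This reflection fixes at most one simplicial vertex, whose decoration is arbitrary. So $S=S'+S''(I-1)$, where $S'$ counts the objects without such a vertex, and $S''$ counts those with one, its decoration omitted. Prime orders have at least four vertices, so $x^3\mid S''$.

The objects of size $n$ counted by $S'+xS''$ give distinct graphs, each with a realization symmetric about $0$. Its endpoints can be taken to be integers in $[-n,n]$. Such a realization consists of a multiset of symmetric intervals, of $n+1$ possible kinds, and a multiset of at most $n/2$ mirror pairs, of $O(n^2)$ possible kinds. There are at most $2^{O(n)}n^{n/2}$ choices, so $S'$ and $S''$ are negligible.
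\end{proof}

\subsection{Coefficient Asymptotics}\label{sec:saddle}
Let $c=12\sqrt3\,\pi^{-5/2}V$, where $V=e^{\rho/2}$ in the unlabeled case and $V=1$ in the labeled case.

\begin{lemma}\label{saddle}
There are analytic functions $f_j$ such that, for every fixed $J$ and uniformly for complex $\alpha$ with $|\alpha-1|\le1/2$,
\[
[x^n]M(q,q^\alpha)=c\,w_n\frac{(n/\rho)^{2\alpha-2}}{\Gamma(\alpha)^2}\Bigl(1+\sum_{j=1}^J\frac{f_j(\alpha)}{n^j}+O(n^{-J-1})\Bigr).
\]
\end{lemma}
\begin{proof}
Write $q=e^t$, so that $x=\xi(t)$ with $\xi(t)=1-e^{-t}$ or $\xi(t)=t$. The $k$-th term of~\eqref{sum} is
\[
T_k(t)=e^{(k+\alpha)t}\prod_{j=0}^{k-1}\bigl(e^{(j+\alpha)t}-1\bigr)^2 .
\]
Terms with $k>n/2$ do not contribute to $[x^n]$. The term $k=0$ contributes $O(n)$ and may be dropped. Put $\lambda=\ln2$ and $u=\lambda e^{i\theta}$. Cauchy's formula on the circle $t=u/k$ gives
\[
[x^n]T_k=\frac1{2\pi}\int_{-\pi}^{\pi}T_k(u/k)\,(k/u)^n\,V_n(u/k)\,d\theta,\qquad V_n(t)=\xi'(t)\Bigl(\frac t{\xi(t)}\Bigr)^{n+1}.
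\]

\noindent\emph{The integrand.} The function $h(z)=\ln((e^z-1)/z)$ is analytic for $|z|<2\pi$, and
\[
T_k(u/k)=e^{u+\alpha u/k}\Bigl(\frac uk\Bigr)^{2k}\frac{\Gamma(k+\alpha)^2}{\Gamma(\alpha)^2}\exp\Bigl(2\sum_{j=0}^{k-1}h\bigl((j+\alpha)u/k\bigr)\Bigr).
\]
By the Euler--Maclaurin formula, the last sum is $k\int_0^1h(vu)\,dv+(\alpha-\frac12)h(u)$ plus an asymptotic series in positive powers of $1/k$. With Stirling's series we get
\[
T_k(u/k)=\frac{2\pi k^{2\alpha-1}}{\Gamma(\alpha)^2}\,e^{2kH(u)}\,e^{u+(2\alpha-1)h(u)}\,\eta_k,\qquad H(u)=\ln u-1+\int_0^1h(vu)\,dv .
\]
Here $\eta_k$ is bounded and has a uniform expansion in powers of $1/k$, with leading term $1$ and coefficients analytic in $u$ and $\alpha$. Put $\kappa=k/n$. The required coefficient becomes
\begin{equation}\label{laplace}
\frac{n^{n+2\alpha-1}}{\Gamma(\alpha)^2}\sum_{1\le k\le n/2}\int_{-\pi}^{\pi}e^{n\psi}A\,d\theta,
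\end{equation}
where
\[
\psi=\ln(\kappa/u)+2\kappa H(u),\qquad A=\kappa^{2\alpha-1}e^{u+(2\alpha-1)h(u)}V_n(u/k)\,\eta_k .
\]
We always have $|A|\le2^{O(n)}$. For $\kappa$ bounded away from $0$, the factor $A$ has a uniform expansion in powers of $1/n$ with analytic coefficients. In that range $V_n(u/k)$ tends to $e^{u/(2\kappa)}$ in the unlabeled case and equals $1$ in the labeled case.

\smallskip\noindent\emph{Localization.} We have $uH(u)=\int_0^u\ln(e^z-1)\,dz$. Its value at $u=\lambda$ is $\int_0^1\frac{\ln v}{1+v}\,dv=-\rho/2$, and its first two derivatives there are $0$ and $2$. Also $|e^z-1|<e^{|z|}-1$ unless $z\ge0$. Hence
\[
\operatorname{Re}\psi\le\ln(\kappa/\lambda)-\rho\kappa/\lambda,
\]
with equality only for $\theta=0$. So $\operatorname{Re}\psi$ has its unique maximum at $\theta=0$ and $\kappa=\kappa_0:=\lambda/\rho<1/2$. Writing $\kappa=\kappa_0(1+\sigma)$, we find
\[
\psi=-1-\ln\rho-\Omega(\sigma,\theta)+O(|\sigma|^3+|\theta|^3),\qquad \Omega(\sigma,\theta)=\tfrac12(\sigma-i\theta)^2+\frac{2\lambda^2}{\rho}\theta^2 .
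\]
The real part of $\Omega$ is positive definite, because $2\lambda^2/\rho>0.58$. For a small constant $\eps$, the range $\kappa\le\eps$ contributes exponentially less than $(e\rho)^{-n}$ to the sum in~\eqref{laplace}. By compactness, the rest of the region outside the window $|\sigma|,|\theta|\le n^{-2/5}$ contributes $O((e\rho)^{-n}\exp(-\delta n^{1/5}))$ for some $\delta>0$.

\smallskip\noindent\emph{The window.} Replace $(\sigma,\theta)$ by $(\sigma,\theta)/\sqrt n$. Taylor's theorem gives, for some $\delta>0$,
\[
(e\rho)^ne^{n\psi}A=e^{-\Omega(\sigma,\theta)}\sum_{j=0}^{2J+1}n^{-j/2}Q_j(\sigma,\theta)+O\bigl(n^{-J-1}e^{-\delta(\sigma^2+\theta^2)}\bigr).
\]
Each $Q_j$ is a polynomial with the parity of $j$ and with coefficients analytic in $\alpha$, and $Q_0=2\rho^{1-2\alpha}V$. The main terms can be extended beyond the window with an error smaller than any power of $n$. The sum over $k$ runs over a lattice in $\sigma$ of mesh $1/(\kappa_0\sqrt n)$. By Poisson summation it can be replaced by an integral, with an equally small error. Terms with odd $j$ integrate to zero, and
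\[
\kappa_0\iint_{\mathbb R^2}e^{-\Omega}\,d\sigma\,d\theta=\frac{\pi}{\sqrt\rho}.
\]
Thus~\eqref{laplace} has an expansion in powers of $1/n$ with leading term $(n/e\rho)^n\,n^{2\alpha-1}\,2\pi\rho^{1/2-2\alpha}V/\Gamma(\alpha)^2$. Stirling's series and the identity $\sqrt{2\pi}\rho^{-3/2}=12\sqrt3\,\pi^{-5/2}$ finish the proof.
\end{proof}

For $\alpha=1$ this recovers the known formula $F_n\sim c\,w_n$~\cite{Zagier,BK}. Now define
\[
B^{(r)}=\frac{x^r}{r!}\,\frac{\partial^rM}{\partial a^r}(q,q),\qquad\text{so that } B^{(0)}=F .
\]

\begin{lemma}\label{moments}
There are polynomials $g_{r,j}$ of degree at most $r$ such that, for all fixed $r$ and $J$,
\[
B^{(r)}_n=w_n\Bigl(\sum_{j=0}^Jg_{r,j}(\ln n)\,n^{-j}+o(n^{-J})\Bigr).
\]
Moreover, $B^{(1)}_n=2F_n\bigl(\ln(n/\rho)+\gamma+O(n^{-1}\ln n)\bigr)$.
\end{lemma}
\begin{proof}
The error term in Lemma~\ref{saddle} is analytic in $\alpha$, so by Cauchy's estimates its derivatives at $\alpha=1$ are also $O(n^{-J-1})$. Hence $\partial_\alpha^iM(q,q^\alpha)|_{\alpha=1}$ has expansions of the stated form for $i\le r$. With $t=\ln q$, the chain rule gives
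\[
B^{(r)}=\frac1{r!}\Bigl(\frac x{qt}\Bigr)^r\,\partial_\alpha(\partial_\alpha-t)\cdots(\partial_\alpha-(r-1)t)\,M(q,q^\alpha)\Big|_{\alpha=1}.
\]
Both $t$ and $x/(qt)=1+O(x)$ are convergent series in $x$. By Lemma~\ref{calc}(c), multiplication by such a series is, to any required order, a finite linear combination of shifts $n\mapsto n-j$. These shifts preserve the form of the expansion. The formula for $r=1$ follows from $\Gamma'(1)=-\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Fix $R$. Since $C\preceq I\preceq F\in\cO_0$, Lemmas~\ref{exact} and~\ref{calc} give $\Delta\in\cO_0$. So $U=\Delta/x$ lies in $\cO_1$, and $U_0=0$ by~\eqref{lead}. Taylor expansion of~\eqref{defD} gives
\[
I=\sum_{r\ge0}B^{(r)}U^r .
\]

We first truncate this sum. Each $B^{(r)}$ has nonnegative coefficients and is divisible by $x^r$. Since $q+x\preceq q^2$, Lemma~\ref{func} gives
\[
\sum_rB^{(r)}=M(q,q+x)\preceq M(q,q^2)\preceq (F-q)/x^2\in\cO_2 .
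\]
By Lemma~\ref{calc}(a) and (b), it follows that
\[
\sum_{r\ge R}B^{(r)}|U|^r\preceq M(q,q^2)^{\ge R}\,\frac{|U|^R}{1-|U|}\in\cO_{2-R}.
\]

Next apply Lemma~\ref{calc}(c) to the terms with $r<R$. Let $M_a$ denote $\partial M/\partial a$ evaluated at $(q,q+\Delta)$. Then $\sum_{r<R}rB^{(r)}U^{r-1}$ agrees with $xM_a$ modulo $x^R$, and $(xM_a)\star U\equiv M_a\star\Delta$. Hence
\begin{equation}\label{lin}
I\equiv\sum_{r<R}U^r\star B^{(r)}+M_a\star\Delta .
\end{equation}
In the labeled case $C=\ln I$. In the unlabeled case $\ln I-C=\sum_{k\ge2}C(x^k)/k$, whose $n$-th coefficient is at most $n\cF_{\lfloor n/2\rfloor}$, so this difference is negligible. Applying Lemma~\ref{calc}(c) to~\eqref{eqD} therefore gives
\[
\Delta\equiv\bigl(q-1+q/I^2-2q/I+qS''\bigr)\star I .
\]
Substituting into~\eqref{lin}, we obtain $D\star I\equiv\sum_{r<R}U^r\star B^{(r)}$, where
\[
D=1+M_a\bigl(1-q(1-1/I)^2-qS''\bigr)=2+O(x).
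\]
Apply $(1/D)\star$ to both sides and compare coefficients. For every fixed $R$,
\begin{equation}\label{master}
I_n=\sum_{r<R}\sum_{j<R}\Bigl([x^j]\frac{U^r}{D}\Bigr)B^{(r)}_{n-j}+O(w_nn^{2-R}).
\end{equation}

Take $R=J+3$ and insert Lemma~\ref{moments}. The term $r=j=0$ is $F_n/2\sim c\,w_n/2$. By~\eqref{lead}, only terms with $j\ge2r$ occur in the unlabeled case, and only terms with $j\ge r$ in the labeled case. This proves~\eqref{unl} and~\eqref{lab}, with the stated degrees.

For~\eqref{three} we work in the unlabeled case modulo $x^3$. By~\eqref{sum} and~\eqref{lead},
\[
M_a=1+q(q-1)^2+2q^2(q-1)=1+2x+7x^2,\qquad D=1+M_a(1-x^2)=2+2x+6x^2 .
\]
So $2/D=1-x-2x^2$ and $2U/D=-x^2$. Now~\eqref{master} with $R=5$ gives
\[
2I_n=F_n-F_{n-1}-2F_{n-2}-B^{(1)}_{n-2}+O(w_nn^{-3}\ln n),
\]
and Lemma~\ref{moments} yields~\eqref{three}. \qed

\begin{remark}
For $n=24$, formula~\eqref{three} without its error term gives $2.327\cdot10^{19}$. The tabulated value~\cite{OEIS} is $\cI_{24}\approx2.317\cdot10^{19}$.
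\end{remark}

\begin{remark}
All but an $O(1/n)$ fraction of unlabeled interval graphs arise from exactly two unlabeled orders, each the reverse of the other. Indeed, the count in Lemma~\ref{exact} shows that only $2^{O(n)}n^{n/2}$ graphs have a self-reverse order. All other graphs have an even number of orders, and $\cF_n-2\cI_n=O(\cI_n/n)$.
\end{remark}

\section{Succinct representation of interval graphs}\label{sec:ds}
In this section $n$ is large and $q=1/(1-x)$. We cut a realization of an interval graph $G$ into pieces and store each piece almost optimally. The pieces can be varied independently, so a count of the resulting objects bounds the total space.

\subsection{Succinct Representation of $G$}
A realization with distinct endpoints is a perfect matching $\mu$ of $[2n]$. Call the gap between positions $p-1$ and $p$ a \emph{nesting} if both are left endpoints or both are right endpoints, and $\mu(p-1)>\mu(p)$. Exchanging these two endpoints preserves the graph and reduces the number of nested pairs of intervals. So $G$ has a realization without nestings, and we fix one. Matchings without nestings are known to be counted by $\cF_n$~\cite{BCDK}. We need a bound that tolerates a few nestings.

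\begin{lemma}\label{nest}
There is a constant $c_1$ such that, for $1\le d\le n$, at most $\cF_n(c_1n/d)^{3d}$ perfect matchings of $[2n]$ have at most $d$ nestings.
\end{lemma}
\begin{proof}
Choose $d$ gaps that include all nestings, and insert a tiny distinguished interval in each. Contract each maximal run of left endpoints, together with the following run of right endpoints, to a point. The result is a canonical realization with $n$ ordinary intervals and $d$ distinguished point intervals at distinct points. It determines $\mu$, because $\mu$ is increasing on the original endpoints of each run.

The number $N$ of matchings in question is therefore at most $[x^ny^d]M(q,q(1+y))$. Setting $y=dx$ and using $1+dx\preceq q^d$ gives $d^dN\le[x^{n+d}]M(q,q^{d+1})$. Applying Lemma~\ref{func} $d$ times gives $d!^2x^{2d}M(q,q^{d+1})\preceq F$. Hence $N\le\cF_{n+3d}/(d^d\,d!^2)$, and the claim follows from $\cF_n=\Theta(w_n)$.
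\end{proof}

Let $b=\lceil\sqrt{\log n}\,\rceil$ and $K=\lceil(\log n)^{1/20}\rceil$. Cut $[2n]$ into \emph{chunks} of length $b$, the last possibly shorter. Group consecutive chunks into at most $K$ \emph{zones}, each of length at most $4n/K$. A \emph{marked matching} is a perfect matching in which each pair has one position marked $0$ and one marked $1$. If the two positions lie in different zones, the earlier one must be marked $0$. In the realization of $G$ we mark all left endpoints $0$.

A marked matching is described by a string $Z$ of length $2n$ and by permutations $\pi_{ij}$ for $i\le j\le K$:
\begin{itemize}
\item $Z_p=(e,i,j)$, where $e$ is the mark of $p$, and $i$ and $j$ are the zones of the positions marked $0$ and $1$ in the pair of $p$.
\item The $k$-th occurrence of $(0,i,j)$ is matched to the $\pi_{ij}(k)$-th occurrence of $(1,i,j)$. We write $n_{ij}$ for the size of $\pi_{ij}$, so $\sum n_{ij}=n$.
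\end{itemize}
The \emph{type} of a string consists of its first letter, its last letter, and the multiset of its ordered pairs of consecutive letters. For the realization of $G$, let $N_h$ be the number of strings with the same type as the $h$-th chunk of $Z$.

\begin{lemma}\label{entropy}
Uniformly in $G$, we have $\sum_h\log N_h+\sum_{i\le j}\log n_{ij}!\le\log\cI_n+o(n)$.
\end{lemma}
\begin{proof}
Replace every chunk by an arbitrary string of the same type, and every $\pi_{ij}$ by an arbitrary permutation of the same size. This preserves the letter counts in each zone, so it produces a family $\cC$ of $\prod N_h\prod n_{ij}!$ distinct marked matchings.

Call a position $p$ \emph{special} if either
\begin{enumerate}
\item[(i)] $\mu(p)$ lies in the zone of $p$, or
\item[(ii)] $p-1$ has the same mark as $p$, and $\mu(p)$ lies in the zone of $\mu(p-1)$.
\end{enumerate}
This depends only on $Z_{p-1}$ and $Z_p$. So the number of special positions with a given mark is constant on $\cC$. Let $\tau$ be their total number. We bound $|\cC|$ in two ways.

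\smallskip\noindent\emph{Many special positions.} Some mark $e$ is carried by at least $\tau/2$ special positions. To specify a member of $\cC$, give all marks. Then visit the positions marked $e$ from left to right, stating for each whether it satisfies (i), (ii) or neither, and giving its partner. A special position has at most $4n/K$ possible partners. Thus $|\cC|\le4^n3^n(4n)^nK^{-\tau/2}$. By Theorem~\ref{main}, there is a constant $c_2$ such that $|\cC|\le\cI_n$ whenever $\tau\ge c_2n/\log K$.

\smallskip\noindent\emph{Few special positions.} Suppose $\tau<c_2n/\log K$. In a member of $\cC$, let $p-1$ and $p$ both be nonspecial. Their marks then tell whether they are left or right endpoints. If the marks agree, the partners lie in different zones. So the letters $Z_{p-1}Z_p$ decide whether the gap is a nesting. The same two letters occur consecutively in the realization of $G$, so it is not one.

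Every member of $\cC$ thus has at most $2\tau$ nestings, and its underlying matching has at most $2^\tau$ markings. Lemma~\ref{nest} with $d=\lceil2c_2n/\log K\rceil$ gives
\[
\log|\cC|\le\log\cF_n+O(n\log\log K/\log K)=\log\cI_n+o(n).\qedhere
\]
\end{proof}

The representation has the following three parts.
\begin{enumerate}
\item \emph{The string $Z$.} For the $h$-th chunk, store its type in $O(K^4\log b)$ bits and its index among the strings of that type in $\lceil\log N_h\rceil$ bits. Tables of $n^{o(1)}$ bits decode a chunk and answer $\rank$ and $\select$ inside it. This takes $\sum\log N_h+o(n)$ bits.

\item \emph{Directories.} Write in unary the sequence of index lengths. Do the same, for each letter and each mark, with the sequence of its counts in the chunks. Each of these $O(K^2)$ bit strings has length $O(n\log K)$ and $\lceil2n/b\rceil$ ones. By Lemma~\ref{tools}(a) they take $O(K^2n\log b/b)=o(n)$ bits in total. We can now access $Z$, and answer $\rank$ and $\select$ for any letter or mark, in $O(1)$ time.

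\item \emph{The permutations.} Those with $n_{ij}\le\sqrt n$ are stored as plain arrays, in $o(n)$ bits altogether. For the others there are two options.
\begin{enumerate}
\item[(A)] Use Lemma~\ref{tools}(c). This takes $\sum\log n_{ij}!+o(n)$ bits, with evaluation time $O(\log n/\log\log n)$.
\item[(B)] For a constant $g$, store each group of $g$ consecutive values as one integer in base $n_{ij}$. Since $N\log N\le\log N!+N\log e$, this takes at most $\sum\log n_{ij}!+n\log e+n/g+o(n)$ bits, with evaluation time $O(1)$.
\end{enumerate}
\end{enumerate}
By Lemma~\ref{entropy}, the total with option (A) is at most $\log\cI_n+o(n)$ bits. By Theorem~\ref{main}, the total with option (B) is at most $n\log n-n\log\rho+n/g+o(n)$ bits.

\subsection{Supporting Navigational Queries}
Number the vertices in the order of their left endpoints. The interval $[l_v,r_v]$ of $v$ is found with one evaluation of a permutation. We have $l_v=\select_0(v)$, and if $Z_{l_v}=(0,i,j)$, then
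\[
r_v=\select_{(1,i,j)}\bigl(\pi_{ij}(\rank_{(0,i,j)}(l_v))\bigr).
\]
Split $r_1,\dots,r_n$ into groups of $g$ consecutive values, and apply Lemma~\ref{tools}(b) to the group maxima. With these $O(n/g)$ extra bits, an $\rmax$ query on $r_1,\dots,r_n$ needs a scan of at most three groups. The four queries can now be answered by the algorithms of~\cite{ACJS}, which we recall.

\medskip\noindent\textbf{$\degree(v)$ query.} Return $\rank_0(r_v)-\rank_1(l_v)-1$.

\medskip\noindent\textbf{$\adjacent(u,v)$ query.} For $u\ne v$, test whether $l_u<r_v$ and $l_v<r_u$.

\medskip\noindent\textbf{$\neighbor(v)$ query.} The neighbors are the vertices $u\ne v$ in the range $[1,\rank_0(r_v)]$ with $r_u>l_v$. Find the vertex $u$ of the range with the largest $r_u$. If $r_u>l_v$, report it unless it is $v$, and recurse on both sides of it. This uses $O(1+\degree(v))$ calls to $\rmax$.

\medskip\noindent\textbf{$\spath(u,v)$ query.} Let $u<v$. As long as the current vertex $u$ is not adjacent to $v$, move to $\rmax(1,\rank_0(r_u))$. Then move to $v$. The path is shortest, since after each greedy step its current interval extends as far right as that of any path of the same length from the start.

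\medskip
Taking $g=\lceil\log\log n\rceil$ with option (A), and a large constant $g$ with option (B), proves the following.

\begin{theorem}\label{ds}
Every interval graph with $n$ vertices has the following two representations.
\begin{enumerate}
\item[(A)] One of $\log\cI_n+o(n)$ bits. It answers $\degree$ and $\adjacent$ in $O(\log n/\log\log n)$ time, and $\neighbor$ and $\spath$ in $O((1+k)\log n)$ time, where $k$ is the number of reported vertices.
\item[(B)] For any constant $\eps>0$, one of at most $n\log n-(\log(\pi^2/6)-\eps)n+o(n)$ bits. It answers $\degree$ and $\adjacent$ in $O(1)$ time, and $\neighbor$ and $\spath$ in $O(1+k)$ time.
\end{enumerate}
\end{theorem}

\section{Conclusion and Final Remarks}\label{sec:end}
We found the numbers of unlabeled and labeled interval graphs to all asymptotic orders, and showed that the resulting space bound can be met within $o(n)$ bits while supporting fast queries. We do not know whether $\log\cI_n+o(n)$ bits and constant query time can be achieved together. The main obstacle in our construction is that of evaluating a permutation of $[N]$ in constant time from $\log N!+o(N)$ bits. It would also be interesting to obtain an analogue of Theorem~\ref{main} for circular-arc graphs, for which it gives only a lower bound.

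\end{document}
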